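\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vd}{\mathrm{d}}

\begin{document}
\title{An additive method for gradient estimates of some geometric flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Cheng and Mao used stochastic analysis to obtain local derivative estimates along the Ricci flow, the mean curvature flow, two forced mean curvature flows and the Yamabe flow. We prove all of these estimates, in their stated form, by adding four one-line inequalities at the maximum point of one function. The function is a sum, so its Laplacian has no cross terms, and the same computation serves for every flow and every order of derivative.
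\end{abstract}

\section{Introduction}

Along many geometric flows, a bound on the curvature in a parabolic neighbourhood of a point controls the derivatives of the curvature at that point. Such estimates underlie existence theorems on non-compact manifolds and the compactness theorems used to study singularities. They are due to W.-X. Shi \cite{Shi} for the Ricci flow and to K. Ecker and G. Huisken \cite{EH} for the mean curvature flow. For the scalar curvature of the Yamabe flow, see L. Cheng and A. Zhu \cite{CZ}.

X. Chen, L.-J. Cheng and J. Mao \cite{CCM} treated these flows and two forced mean curvature flows by one method. Their principal estimate says that a Ricci flow with $|\Rm|\le K$ and $|\Ric|\le K_1$ around the balls $B_{g_t}(x_0,r)$, $0\le t\le T$, satisfies
\begin{equation}\label{main}
|\nabla\Rm|^2(x_0,T)\le C(n)\,\e^{C(n)KT}K^2\,\frac{K_1+r^{-2}}{1-\e^{-C(n)(K_1+r^{-2})T}}.
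\end{equation}
We read \eqref{main} in its strongest sense, with the same constant in all three places. The right side is then asymptotic to $K^2/T$ as $T\to0$, with coefficient exactly one. The proof in \cite{CCM} builds on \cite{DT,TW}. It uses Brownian motion for a time-changing metric, a Bismut-type derivative formula, a random time change and It\^o's formula across the cut locus.

The standard analytic proofs apply the maximum principle to Shi's product $(cK^2+|\Rm|^2)|\nabla\Rm|^2$. Its Laplacian contains a cross term, which has to be absorbed by $|\nabla^2\Rm|^2$. In R. S. Hamilton's proof \cite[Section 13]{Ham95}, the cutoff function can only be controlled through the estimate being proved, so a continuity argument is needed as well. The simplest proof we know is Hamilton's later one, recorded and extended to higher orders by H. Huang \cite{Huang}. It keeps the product and replaces the cutoff by a barrier built from the evolving distance. For higher derivatives, this scheme uses products, differential inequalities and barriers that change with the order. These proofs are stated with a dimensional coefficient in front of $K^2/T$.

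In this paper we show, after rescaling, that
\begin{equation}\label{G}
G:=t\big(\sqrt6\,|\nabla a|-\psi\big)+|a|^2\le1,
\end{equation}
where $a$ is the curvature quantity and $\psi$ is Hamilton's barrier. No two of $|\nabla a|$, $\psi$ and $|a|^2$ are multiplied together, so there is no cross term to absorb. Moreover, $G>1$ forces $1\le\psi<\sqrt6\,|\nabla a|$, which makes every error term a small multiple of $|\nabla a|^2$. Higher derivatives need no new test function or barrier, since \eqref{G} applies again to $\nabla a,\nabla^2a,\dots$. The coefficient of $K^2/T$ comes out as $2/3$, which gives \eqref{main}.

The ingredients have precedents. The sum $|\nabla\Rm|+|\Rm|^2$, together with Kato's inequality, was used on shrinking solitons by O. Munteanu and J. Wang \cite[Section 1]{MW}, who then multiply by a cutoff. The weight $t$ is Bernstein's device, used for the Ricci flow in \cite{Bando,Shi}. Touching the distance from above is E. Calabi's idea \cite{Calabi}. Our contribution is the combination \eqref{G} and the short proof it gives. From the literature we take only textbook Riemannian geometry and the basic evolution equations of the flows. The stochastic derivative formula, which is the tool of \cite{CCM}, is neither used nor reproved.

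Section 2 contains two elementary computations for a time-changing metric. In Section 3 we prove \eqref{G} (Theorem \ref{T1}) and iterate it (Theorem \ref{T2}). In Section 4 we deduce Theorems 4.1, 4.4, 4.6, 4.8, 4.9 and 4.10 of \cite{CCM}, which are all of its theorems on geometric flows.

\section{The heat operator associated with a time-changing metric}

Let $\{g_t\}_{t\in[0,T]}$ be complete metrics on a connected $n$-dimensional manifold $M$. Tensor fields, including $g_t$, are covariant and defined on $M\times[0,T]$. They and all their spatial derivatives are $C^1$ in $(x,t)$. The tensor norm $|\cdot|$, the connection $\nabla$ and the connection Laplacian $\Delta$ are those of $g_t$, and
\[
\Box:=\partial_t-\Delta .
\]
Fix $x_0\in M$ and let $\rho(x,t)$ be the $g_t$-distance from $x_0$ to $x$. Closed $g_t$-balls are compact, and $g_s\to g_t$ uniformly on them as $s\to t$. Hence $\rho$ is continuous and its sublevel sets $\{\rho\le R\}\subseteq M\times[0,T]$ are compact.

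\begin{lemma}\label{L1}
If $\theta$ is a tensor field of rank at most $q$ and $|\partial_tg|\le\Lambda$, then
\begin{align}
\Box|\theta|^2&\le-2|\nabla\theta|^2+2|\theta|\,|\Box\theta|+q\Lambda|\theta|^2,\label{square}\\
\Box|\theta|&\le|\Box\theta|+\tfrac q2\Lambda|\theta|\qquad\text{where }\theta\ne0.\label{norm}
\end{align}
\end{lemma}

\begin{proof}
We have $\Delta|\theta|^2=2\langle\theta,\Delta\theta\rangle+2|\nabla\theta|^2$ and $\partial_t|\theta|^2\le2\langle\theta,\partial_t\theta\rangle+q\Lambda|\theta|^2$, which give \eqref{square}. Then \eqref{norm} follows from $\Box|\theta|^2=2|\theta|\,\Box|\theta|-2\big|\nabla|\theta|\big|^2$ and Kato's inequality $\big|\nabla|\theta|\big|\le|\nabla\theta|$.
\end{proof}

Up to a constant factor, the function $\psi$ below is Hamilton's barrier \cite{Huang}. We estimate it directly from the variation formulas for the energy, so that neither $x_0$ nor its cut locus needs separate treatment.

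\begin{lemma}\label{L2}
Let $\psi:=(1-\Lambda\rho^2)^{-2}$ on the set $\{\Lambda\rho^2<1\}$, and let $(x_1,t_1)$ lie in this set. Suppose that $|\Ric|\le\Lambda$ and $|\partial_tg|\le\Lambda$ on $B_{g_{t_1}}(x_0,\Lambda^{-1/2})$ at time $t_1$. Then near $(x_1,t_1)$ there is a function $\hat\psi\ge\psi$, smooth in space and $C^1$ in time, such that
\[
\hat\psi=\psi\quad\text{and}\quad-\Box\hat\psi\le(4n+28)\Lambda\psi^2\qquad\text{at }(x_1,t_1).
\]
\end{lemma}

\begin{proof}
Take geodesics, parallel transport and $\exp$ with respect to $g_{t_1}$. Let $\gamma:[0,1]\to M$ be a minimizing geodesic from $x_0$ to $x_1$, so that $\Lambda|\dot\gamma|^2<1$. Extend each small $\xi\in T_{x_1}M$ to a parallel field $\xi(s)$ along $\gamma$, and put
\[
\gamma_\xi(s):=\exp_{\gamma(s)}\big(s\,\xi(s)\big),\qquad
E(\exp_{x_1}\xi,\,t):=\int_0^1|\dot\gamma_\xi|_{g_t}^2\,\vd s .
\]
Since $\gamma_\xi$ joins $x_0$ to $\exp_{x_1}\xi$, we have $E\ge\rho^2$, with equality at $(x_1,t_1)$. At that point the first and second variation formulas give
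\[
\nabla E=2\dot\gamma(1),\qquad
\Delta E=2n-2\int_0^1s^2\,\Ric(\dot\gamma,\dot\gamma)\,\vd s\le2n+1 .
\]
The second formula has no boundary term because the curves $\varepsilon\mapsto\gamma_{\varepsilon\xi}(s)$ are geodesics. Also $\partial_tE=\int_0^1(\partial_tg)(\dot\gamma,\dot\gamma)\,\vd s\ge-1$. Set $\hat\psi:=(1-\Lambda E)^{-2}$. As $\psi\ge1$, we obtain at $(x_1,t_1)$
\[
-\Box\hat\psi=2\Lambda\psi^{3/2}(\Delta E-\partial_tE)+6\Lambda^2\psi^2|\nabla E|^2\le(4n+4+24)\Lambda\psi^2 .\qedhere
\]
\end{proof}

\section{Derivative estimate}

Given an integer $q\ge0$, fix $\delta=\delta(n,q)>0$ with
\begin{equation}\label{delta}
(4n+2q+33)\,\delta<\tfrac1{12}.
\end{equation}
For $\Lambda\ge\delta/T$ define
\[
P(\Lambda):=\big\{(x,t):\ \Lambda\rho(x,t)^2<1,\ \ T-\delta/\Lambda\le t\le T\big\}.
\]
These sets contain $(x_0,T)$ and decrease as $\Lambda$ increases.

\begin{theorem}\label{T1}
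Let $a$ be a tensor field of rank $p\le q$, and let $K>0$. Suppose that on $P(\Lambda)$ we have $|\Ric|\le\Lambda$, $|\partial_tg|\le\Lambda$ and
\[
|a|\le K,\qquad|\Box a|\le\Lambda K,\qquad|\Box\nabla a|\le\Lambda|\nabla a|+\Lambda^{3/2}K .
\]
Then
\[
|\nabla a|^2\le\frac{2\Lambda K^2}{3\delta}\quad\text{at }(x_0,T),\qquad
|\nabla a|^2\le\frac{2\Lambda K^2}{\delta}\quad\text{on }P(4\Lambda).
\]
\end{theorem}

\begin{proof}
Multiply the metric and the time by $\Lambda/\delta$, multiply $a$ by $(\Lambda/\delta)^{p/2}/K$, and translate the time. This reduces us to the case $K=T=1$, $\Lambda=\delta$. On $P(\delta)$, where $0\le t\le1$, put
\[
v:=\sqrt6\,|\nabla a|,\qquad\psi:=(1-\delta\rho^2)^{-2},\qquad G:=t(v-\psi)+|a|^2 .
\]
We claim that $G\le1$. Wherever $G>1$, we have
\begin{equation}\label{order}
t>0\qquad\text{and}\qquad1\le\psi<v .
\end{equation}
Since $v$ is bounded on $P(\delta)$, all such points lie in the compact subset $\{\psi\le\sup v\}$ of $P(\delta)$. So if the claim fails, $G$ attains its maximum at a point where \eqref{order} holds. This point remains a local maximum when $\psi$ is replaced by the function $\hat\psi$ of Lemma \ref{L2}. There the time derivative is non-negative and the Laplacian is non-positive, so
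\begin{equation}\label{max}
0\le(v-\psi)+\Box|a|^2+t\,\Box v-t\,\Box\hat\psi .
\end{equation}
By Lemmas \ref{L1} and \ref{L2}, together with \eqref{order} and $6\delta\le1$,
\begin{alignat*}{2}
v-\psi&\le v-1&&\le\tfrac14v^2,\\
\Box|a|^2&\le-2|\nabla a|^2+(q+2)\delta&&\le-\tfrac13v^2+(q+2)\delta v^2,\\
\Box v&\le\delta v+\sqrt6\,\delta^{3/2}+\tfrac{q+1}2\delta v&&\le(q+3)\delta v^2,\\
-\Box\hat\psi&\le(4n+28)\delta\psi^2&&\le(4n+28)\delta v^2 .
\end{alignat*}
Hence the right side of \eqref{max} is at most $\big((4n+2q+33)\delta-\frac1{12}\big)v^2$, which is negative by \eqref{delta}. This contradiction proves the claim.

It follows that $v\le t^{-1}+\psi$. At $(x_0,1)$ this gives $v\le2$, that is, $|\nabla a|^2\le\frac23$. On $P(4\delta)$ it gives $v\le\frac43+\frac{16}9$, so $|\nabla a|^2\le2$.
\end{proof}

Applying Theorem \ref{T1} to $a,\nabla a,\nabla^2a,\dots$ in turn gives estimates of every order.

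\begin{theorem}\label{T2}
Let $a$ be a tensor field of rank $p$, let $m\ge1$ and $K,\lambda,r>0$. Write $w_0:=1$ and $w_i:=|\nabla^ia|/K$ for $i\ge1$. Suppose that on $\{\rho<r\}$ we have $|\Ric|\le\lambda$, $|\partial_tg|\le\lambda$, $|a|\le K$ and
\begin{equation}\label{structure}
|\Box\nabla^ja|\le\lambda K\sum_{i+k+l=j}w_iw_kw_l,\qquad0\le j\le m .
\end{equation}
Then, at $(x_0,T)$,
\begin{align}
|\nabla a|^2&\le K^2\Big(\frac2{3T}+C(n,p)\,(\lambda+r^{-2})\Big),\label{first}\\
|\nabla^ma|&\le C(n,p,m)\,K\,\big(T^{-1}+\lambda+r^{-2}\big)^{m/2}.\label{higher}
\end{align}
\end{theorem}

\begin{proof}
Take $q:=p+m-1$ and $\Lambda:=3\lambda+r^{-2}+\delta/T$, so that $P(\Lambda)\subseteq\{\rho<r\}$. For \eqref{first} we may assume $m=1$. Then \eqref{structure} reads $|\Box a|\le\lambda K$ and $|\Box\nabla a|\le3\lambda|\nabla a|$, and Theorem \ref{T1} gives \eqref{first}.

For \eqref{higher}, we show by induction on $j\le m$ that, for some $C=C(n,p,m)\ge1$,
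\[
w_i\le C\Lambda^{i/2}\quad\text{on }P(C\Lambda)\quad\text{for all }i\le j .
\]
This is trivial for $j=0$. Assume it for $j-1$, and put $b:=\nabla^{j-1}a$ and $K':=CK\Lambda^{(j-1)/2}$. In the sum in \eqref{structure}, three terms equal $w_j$ and the others involve only $w_0,\dots,w_{j-1}$. So on $P(C\Lambda)$, for some $C'=C'(n,p,m)\ge C$,
\[
|b|\le K',\qquad|\Box b|\le C'\Lambda K',\qquad|\Box\nabla b|\le\Lambda|\nabla b|+C'\Lambda^{3/2}K' .
\]
Theorem \ref{T1}, applied with $(b,K',C'\Lambda)$ in place of $(a,K,\Lambda)$, gives $w_j\le C(2C'/\delta)^{1/2}\Lambda^{j/2}$ on $P(4C'\Lambda)$. Enlarging $C$ completes the induction.
\end{proof}

To write \eqref{first} in the form used in \cite{CCM}, define for $C,\sigma,\mu>0$
\[
\Phi_C(\sigma,\mu):=\frac{C\,\e^{C\sigma T}\mu}{1-\e^{-C\mu T}} .
\]
For $s>0$ we have $\e^s\ge1+s$ and $s/(1-\e^{-s})=\frac s2+\frac s2\coth\frac s2\ge1+\frac s2$. Therefore
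\begin{equation}\label{convert}
T^{-1}+c(\sigma+\mu)\le T^{-1}(1+2c\sigma T)(1+c\mu T)\le\Phi_{2c}(\sigma,\mu)\qquad\text{for all }c>0 .
\end{equation}

\section{Application to geometric flows}

We work under the assumptions of \cite{CCM}. The metrics $g_t$ are complete, $n\ge2$, and the flow equation holds on $U\times[0,T]$, where $U\subseteq M$ is open and
\[
\overline{B_{g_t}(x_0,r)}\subseteq U\qquad\text{for all }t\in[0,T].
\]
We write $\theta*\theta'$ for a linear combination, with universal coefficients, of metric contractions of $\theta\otimes\theta'$. The Ricci identity and the variation formula for the connection (see \cite[Chapter 2]{Top}) give
\begin{equation}\label{commute}
\Box\nabla\theta=\nabla\Box\theta+\Rm*\nabla\theta+\nabla\Rm*\theta+\nabla(\partial_tg)*\theta .
\end{equation}
For each flow it remains to read off the constant $\lambda$ in Theorem \ref{T2}.

\subsection{The curvature tensor of the Ricci flow}

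Suppose that $\partial_tg=-2\Ric$.

\begin{theorem}[{\cite{Shi}; \cite[Theorems 4.1 and 4.4]{CCM}}]\label{Ricci}
If $|\Rm|\le K$ and $|\Ric|\le K_1$ on $U\times[0,T]$, where $K,K_1>0$, then
\[
|\nabla\Rm|^2(x_0,T)\le C\,\e^{CKT}K^2\,\frac{K_1+r^{-2}}{1-\e^{-C(K_1+r^{-2})T}}
\]
with a single constant $C=C(n)$. If $T\le(K+r^{-2})^{-1}$, then for every $m\ge1$,
\[
|\nabla^m\Rm|(x_0,T)\le C(n,m)\,K\,T^{-m/2}.
\]
\end{theorem}

\begin{proof}
We regard $\Rm$ as a covariant $4$-tensor, which changes none of the norms. It satisfies $\Box\Rm=\Rm*\Rm$ \cite{Ham82}. By \eqref{commute} and induction,
\[
\Box\nabla^j\Rm=\sum_{i+k=j}\nabla^i\Rm*\nabla^k\Rm .
\]
So Theorem \ref{T2} applies to $a=\Rm$ with $\lambda=C(n,m)K$. For $m=1$, \eqref{first} gives $|\nabla\Rm|^2\le K^2\big(T^{-1}+c(n)(K+r^{-2})\big)$ at $(x_0,T)$. The first estimate follows from \eqref{convert} with $\sigma=K$ and $\mu=K_1+r^{-2}$. The second follows from \eqref{higher}, because $K+r^{-2}\le T^{-1}$.
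\end{proof}

\begin{remark}
The restriction $T<1$ in the higher order estimates of \cite{CCM} is not needed, here or below, and their constant $C(K,n,m)$ can be taken to be $C(n,m)K$.
\end{remark}

\subsection{The second fundamental form of the mean curvature flow}

Let $\phi(\cdot,t):M\to\R^{n+1}$ be hypersurfaces with induced metric $g_t$, unit normal $\nu$, second fundamental form $A$ and mean curvature $H$. Suppose that $\partial_t\phi=-H\nu$.

\begin{theorem}[{\cite{EH}; \cite[Theorem 4.6]{CCM}}]\label{MCF}
Suppose that $|A|\le K$ on $U\times[0,T]$, where $K>0$, and put $\sigma:=K^2$. Then
\begin{equation}\label{A1}
|\nabla A|^2(x_0,T)\le K^2\,\Phi_{C(n)}(\sigma,\sigma+r^{-2}).
\end{equation}
If $T\le(\sigma+r^{-2})^{-1}$, then for every $m\ge1$,
\begin{equation}\label{A2}
|\nabla^mA|(x_0,T)\le C(n,m)\,K\,T^{-m/2}.
\end{equation}
\end{theorem}

\begin{proof}
The Gauss equation gives $\Rm=A*A$. By \cite[Section 3]{Hus}, we have $\partial_tg=-2HA$ and $\Box A=A*A*A$. By \eqref{commute} and induction,
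\begin{equation}\label{evolA}
\Box\nabla^jA=\sum_{i+k+l=j}\nabla^iA*\nabla^kA*\nabla^lA .
\end{equation}
So Theorem \ref{T2} applies to $a=A$ with $\lambda=C(n,m)\sigma$. Now \eqref{first} and \eqref{convert} give \eqref{A1}, and \eqref{higher} gives \eqref{A2}.
\end{proof}

\subsection{The second fundamental form of the forced mean curvature flows}

Let $\kappa$ be a function of time alone, and put $k_+:=\sup_{[0,T]}|\kappa|$. Both $\partial_tg$ and $\partial_tA$ depend linearly on the velocity $\partial_t\phi$, so we only have to add the contribution of the forcing term.

\subsubsection{Type I}

Suppose that $\partial_t\phi=-H\nu+\kappa\phi$.

\begin{theorem}[{\cite[Theorem 4.8]{CCM}}]
For this flow, Theorem \ref{MCF} holds with $\sigma:=K^2+k_+$.
\end{theorem}

\begin{proof}
The velocity $\kappa\phi$ is an infinitesimal dilation. It adds $2\kappa g$ to $\partial_tg$ and $\kappa A$ to $\partial_tA$. By \eqref{commute}, it adds $\kappa\nabla^jA$ to the right side of \eqref{evolA}. Theorem \ref{T2} thus applies with $\lambda=C(n,m)\sigma$, and we conclude as before.
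\end{proof}

\subsubsection{Type II}

Suppose that $\partial_t\phi=(\kappa-H)\nu$.

\begin{theorem}[{\cite[Theorem 4.9]{CCM}}]
For this flow, Theorem \ref{MCF} holds with $\sigma:=K^2+k_+K$.
\end{theorem}

\begin{proof}
The velocity $\kappa\nu$ is that of a family of parallel hypersurfaces. It adds $2\kappa A$ to $\partial_tg$ and $\kappa A*A$ to $\partial_tA$. By \eqref{commute}, it adds $\kappa\sum_{i+k=j}\nabla^iA*\nabla^kA$ to the right side of \eqref{evolA}. Again Theorem \ref{T2} applies with $\lambda=C(n,m)\sigma$.
\end{proof}

\subsection{The scalar curvature of the Yamabe flow}

Suppose that $n\ge3$ and $\partial_tg=-\mathrm R\,g$, where $\mathrm R$ is the scalar curvature.

\begin{theorem}[{\cite[Theorem 4.10]{CCM}; cf.\ \cite{CZ}}]
If $|\Ric|\le K$ on $U\times[0,T]$, where $K>0$, then
\[
|\nabla\mathrm R|^2(x_0,T)\le K^2\,\Phi_{C(n)}(K,K+r^{-2}).
\]
\end{theorem}

\begin{proof}
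By \cite[Lemma 2.2]{Chow}, we have $\partial_t\mathrm R=(n-1)\Delta\mathrm R+\mathrm R^2$. Use the time $s=(n-1)t\in[0,(n-1)T]$, and let $\Box=\partial_s-\Delta$. The identity $\Delta\nabla f=\nabla\Delta f+\Ric(\nabla f,\cdot)$ for functions gives
\[
\partial_sg=-\frac{\mathrm R\,g}{n-1},\qquad
\Box\mathrm R=\frac{\mathrm R^2}{n-1},\qquad
\Box\nabla\mathrm R=\frac{2\mathrm R\,\nabla\mathrm R}{n-1}-\Ric(\nabla\mathrm R,\cdot).
\]
Since $|\mathrm R|\le\sqrt n\,K$, Theorem \ref{T2} applies to $a=\mathrm R$ with $m=1$ and $\lambda=2K$, and with $\sqrt n\,K$ and $(n-1)T$ in place of $K$ and $T$. By \eqref{first}, at $x_0$ and the final time,
\[
|\nabla\mathrm R|^2\le K^2\Big(\frac{2n}{3(n-1)T}+c(n)(K+r^{-2})\Big).
\]
As $2n\le3(n-1)$, the result follows from \eqref{convert}.
\end{proof}

\end{document}
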